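# Optimal Lower Bound on the Entropy Production of Steady States with Irreversible Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experiment can imitate an irreversible transition only by making the reverse transition rare, and this costs entropy. Existing estimates of the cost grow logarithmically with the observation time, but they rest on a prior or on an assumed value for the unobserved rates. We show that neither is needed. If $n$ forward jumps and no reversal are counted, these jumps have produced at least the entropy $-n\ln(\delta^{-1/n}-1)$, with an error probability of at most $\delta$. This holds for every stationary Markov jump process with finitely many configurations, for any observation time, relaxation time and number of hidden states. We add the contribution of reversible transitions and prove that the resulting bound is asymptotically optimal, including the constant inside the logarithm. We also obtain the optimal bound on the mean entropy production rate from repeated runs, and an extension to time-dependent driving.

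## 1. Introduction

Many nonequilibrium systems are described by random jumps between discrete configurations. With $k_B=1$, a transition $e:c\to c'$ with rate $w_e$ and reverse $\bar e:c'\to c$ delivers the entropy

$$\Delta S_{\rm env}=\ln\frac{w_e}{w_{\bar e}} \tag{1}$$

to the environment [1,2]. Standard models such as the totally asymmetric exclusion process have $w_{\bar e}=0$, so that (1) diverges. A real device has positive reverse rates, but it looks like the model as long as no reversal occurs. How much entropy must it have produced if this was the case for a time $T$?

An early approach regularized (1) by sampling the trajectory at discrete times [3]. Zeraati, Jafarpour and Hinrichsen [4] instead estimated the missing rates with a Gamma prior. They assigned to each irreversible transition the entropy

$$\Delta S_{\rm env}\approx\ln\frac{TP_{c'}w_e}{\tilde\alpha}, \tag{2}$$

where $P_{c'}$ is a stationary probability and the hyperparameter $\tilde\alpha$ is set to one. This estimate depends on the prior. It also requires $TP_{c'}\gg1$, which in a many-particle system typically means an exponentially long experiment.

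The closest later work is that of Baiesi, Nishiyama and Falasco [5]. When *all* observed transitions are unidirectional, they obtained the larger rate $\kappa\ln(\kappa T)$, where $\kappa$ is the number of jumps per unit time. Their derivation assumes that the unobserved reverse fluxes add up to $1/T$, and it identifies the measured fluxes with the true ones. Neither [4] nor [5] bounds the probability that the estimate is too large.

Other known inequalities need information that a single finite record does not provide. The nonequilibrium concentration inequalities of [6,7] involve a spectral gap. Reference [7] also gives a test of detailed balance that needs no gap, but it does not quantify the dissipation. Fluctuation theorems for partially observed systems [8,9] and recent bounds on hidden dissipation [10,11] take exact rates, path weights, covariances or waiting-time distributions as input.

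In this Letter we derive a lower bound that uses only the observed counts and has a guaranteed error probability. It covers models with both reversible and irreversible transitions. It exceeds (2) by an amount that can grow quadratically with the system size, and it contains a proof of the formula of [5] at one particular confidence level. We then show that no other method can certify a larger rate.

## 2. Lower bound on the entropy production from a finite record

Following [4], we distinguish the model from its experimental realization.

- The *model* is an irreducible Markov process on finitely many configurations, with rates $w_e$, stationary probabilities $P_c$ and fluxes $J_e=P_cw_e$. At least one of its transitions is irreversible.
- A *device* is any stationary Markov jump process on finitely many configurations in which each transition and its reverse have positive rates. We denote its rates, probabilities and fluxes by $\tilde w_e$, $\tilde P_c>0$ and $\tilde J_e$. It may have many more configurations than the model.

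In both, several transitions may connect the same two configurations.

Before the run we fix $T$ and *mark* a set of transitions of the device, namely those that are meant to be irreversible. No transition is marked together with its reverse. The detector reports the number $n$ of marked jumps and the number $\bar n$ of their reversals in $[0,T]$.

The total entropy produced in the run is [2]

$$\Delta S_{\rm tot}=\Delta S_{\rm env}+\ln\frac{\tilde P_{c(0)}}{\tilde P_{c(T)}}=\sum_{\rm jumps}F_e,\qquad F_e=\ln\frac{\tilde J_e}{\tilde J_{\bar e}}, \tag{3}$$

and its mean is $T\langle\dot S_{\rm env}\rangle$. We write $\Delta S_{\rm tot}=\Delta S_{\rm irr}+\Delta S_{\rm rest}$, where the first part collects the marked jumps and their reversals.

We call a function $B$ of the record a *valid bound at level $\delta$* if

$$\Pr(\bar n=0,\ \Delta S_{\rm tot}<B)\le\delta\qquad\text{for every device.}$$

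Throughout, $0<\delta<1$ and $\ell=\ln(1/\delta)$.

**A fluctuation inequality.** Give each transition a weight $g_e\ge0$. We claim that

$$\tilde J_eg_e+\tilde J_{\bar e}g_{\bar e}\le\tilde J_e+\tilde J_{\bar e}\ \text{ for all }e\quad\Longrightarrow\quad\Big\langle\prod_{\rm jumps}g_e\Big\rangle\le1. \tag{4}$$

The proof uses the standard symmetrization of a tilted generator [12,6,7]. The condition in (4) makes the resulting quadratic form nonpositive on each pair of transitions separately, so that no spectral gap is needed.

Let $\rho_c(t)$ be the mean of the product up to time $t$, multiplied by the indicator of $c(t)=c$. It obeys the master equation with each gain term multiplied by $g_e$. Put $u_c=\rho_c/\tilde P_c\ge0$ and $\Phi=\sum_c\tilde P_cu_c^2$. Stationarity gives $\sum_e\tilde J_eu_c^2=\sum_e\tilde J_eu_{c'}^2$, and therefore

$$\begin{aligned}
\dot\Phi&=2\sum_e\tilde J_e\,(g_eu_cu_{c'}-u_c^2)\\
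&=\sum_e\tilde J_e\,(2g_eu_cu_{c'}-u_c^2-u_{c'}^2)\le-\sum_e\tilde J_e\,(u_c-u_{c'})^2 .
\end{aligned}$$

In the last step we paired $e$ with $\bar e$. Since $\Phi(0)=1$, the Cauchy–Schwarz inequality gives $\sum_c\rho_c(T)\le\Phi(T)^{1/2}\le1$, which proves (4).

**Irreversible transitions.** Choose $g_e=1+e^{-F_e}$ for marked transitions, $g_e=0$ for their reverses, and $g_e=1$ otherwise. The condition in (4) then holds with equality, so that

$$\langle W\rangle\le1,\qquad W=\mathbf 1_{\{\bar n=0\}}\prod_{\text{marked jumps}}\bigl(1+e^{-F_e}\bigr). \tag{5}$$

The function $\ln(1+e^{-F})$ is convex. Hence $W\ge(1+e^{-\Delta S_{\rm irr}/n})^n$ whenever $\bar n=0$ and $n\ge1$. By Markov's inequality, $W$ exceeds $1/\delta$ with probability at most $\delta$. Solving for $\Delta S_{\rm irr}$, we arrive at the central result

$$\boxed{\ \Pr\bigl(\bar n=0,\ \Delta S_{\rm irr}<b_\delta(n)\bigr)\le\delta,\qquad b_\delta(n)=-n\ln\bigl(\delta^{-1/n}-1\bigr),\ } \tag{6}$$

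with $b_\delta(0)=0$. From $x\le e^x-1\le xe^x$ we obtain

$$n\ln(n/\ell)-\ell\ \le\ b_\delta(n)\ \le\ n\ln(n/\ell). \tag{7}$$

The quantity $b_\delta(n)/n$ is exactly the Clopper–Pearson bound [13] on the log-odds of a coin that shows heads $n$ times in a row. Equation (6) says that this bound survives unchanged when the jumps are correlated, have different affinities and are random in number.

The marking must be fixed in advance. A symmetric walk on a large complete graph hardly ever retraces a step in a short run, and yet it produces no entropy. If the marking is picked afterwards from $Z$ candidates, a union bound shows that $b_{\delta/Z}$ may be used instead.

**Reversible and hidden transitions.** Some of the remaining transitions may be registered by further counters $k$, also fixed in advance. The counters monitor disjoint sets of transitions and come in pairs, with $\bar k\ne k$ monitoring the reverses of $k$. All other transitions stay hidden.

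Let $m_k$ be the counts. For $0<s<1$ we mix them with the time-reversed counts, $m_k^s=(1-s)m_k+s\,m_{\bar k}$, and define

$$\Sigma_s=\sum_km_k\ln\frac{m_k^s}{m_{\bar k}^s},\qquad I_s=\sum_km_k\ln\frac{m_k}{m_k^s}\ge0,$$

omitting terms with $m_k=0$. For $0<\eta<1$ let

$$r_\eta(m)=\sup_{0<s<1}\Big[\Sigma_s+\frac{I_s-\Lambda}{s}\Big],\qquad\Lambda=\ln\frac1\eta+\sum_k\ln[(m_k+1)(m_k+2)]. \tag{8}$$

In Sect. S1 of the Supplemental Material we deduce from (4) that $\Pr(\Delta S_{\rm rest}<r_\eta(m))\le\eta$. Thus, for every device and every $T$,

$$\boxed{\ \Pr\bigl(\bar n=0,\ \Delta S_{\rm tot}<b_\delta(n)+r_\eta(m)\bigr)\le\delta+\eta .\ } \tag{9}$$

Without further counters, $r_\eta=-\ln(1/\eta)$.

To bound $\Delta S_{\rm env}$ itself, suppose that the device has at most $D$ configurations. Then $\Pr(\tilde P_{c(T)}<\eta/D)\le\eta$. By (3) it suffices to lower the bound by $\ln(D/\eta)$ and to add $\eta$ to the error probability.

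**Long times and optimality.** Let $Q$ be the distribution of stationary trajectories of the model, that is, of the records of a perfect imitation. Define

$$K=\sum_{e\ \rm irr}J_e,\qquad\sigma_{\rm rev}=\sum_{e\ \rm rev}J_e\ln\frac{J_e}{J_{\bar e}},$$

and

$$\sigma_*(T)=\sigma_{\rm rev}+K\ln\frac{KT}{\ln(1/\delta)}. \tag{10}$$

We use one counter for each nonzero value of $\ln(J_e/J_{\bar e})$ among the reversible transitions. The following two statements are proved in Sect. S2.

(i) The bound $B_T=b_{\delta-1/T}(n)+r_{1/T}(m)$ is valid at level $\delta$ and satisfies $B_T/T\ge\sigma_*(T)-O(T^{-1/2}\ln T)$ in $Q$-probability.

(ii) Any bounds $B_T$ that are valid at level $\delta$ satisfy, for every $\varepsilon>0$,

$$\limsup_{T\to\infty}\,Q\bigl(B_T/T\ge\sigma_*(T)+\varepsilon\bigr)\le\delta^{\,1-\exp(-\varepsilon/K)}<1. \tag{11}$$

This holds even if $B_T$ uses the complete trajectory and the rates of the model, and even if it need only be valid for devices without extra configurations.

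Hence (10) is the largest rate that can be certified on typical records, up to terms that vanish as $T\to\infty$.

If all transitions of the model are irreversible, there is also a converse at finite times. For any valid $B$, any $N\ge1$ and any $\delta'\in(\delta,1)$,

$$Q\Bigl(n\le N,\ B>\frac nN\,b_{\delta'}(N)\Bigr)\le\frac{\delta}{\delta'}. \tag{12}$$

**Comparison with earlier estimates.** Averaging (1) over the reversible and (2) over the irreversible transitions gives the rate $\sigma_{\rm ZJH}$ of [4]. Since $\sum_eJ_e\ln(P_c/P_{c'})=0$, it equals $\sigma_{\rm rev}+\sum_{e\ \rm irr}J_e\ln(TJ_e)$. Therefore

$$\sigma_*-\sigma_{\rm ZJH}=K(H-\ln\ell),\qquad H=-\sum_{e\ \rm irr}\frac{J_e}K\ln\frac{J_e}K . \tag{13}$$

At 95% confidence the gain is positive as soon as the effective number $e^H$ of irreversible transitions exceeds three. When (13) is negative, statement (ii) shows that the older estimate is not valid at level $\delta$.

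Pooling all reverse fluxes is the idea of [5]. Their formula, $n\ln n$ for the whole run, agrees with (6) at $\delta=1/e$ to within one unit of entropy. It is thus a bound at 63% confidence, and by (ii) it is not valid at any higher confidence. If the model has reversible transitions, the general bound of [5] (their Eq. (15)) stays finite as $T\to\infty$, whereas (10) keeps growing.

**Mean entropy production.** A single run says less about the ensemble mean, because the device may have a long-lived idle state that was not visited. We therefore consider $M$ independent runs.

Fix thresholds $\nu\ge1$ and $y\ge0$ in advance. Call a run successful if $\bar n=0$, $n\ge\nu$ and $r_\eta(m)\ge y$, where the last condition is dropped for $y=0$. If all runs are successful, we assert that

$$T\langle\dot S_{\rm env}\rangle\ \ge\ \theta\,b_\theta(\nu)+(\theta-\eta)\,y-2,\qquad\theta=\delta^{1/M}. \tag{14}$$

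For every device, a false assertion has probability at most $\delta$. This is proved in Sect. S3, together with optimality in two regimes.

- For fixed $M$, Eq. (14) certifies the rate $\delta^{1/M}K\ln T+O(1)$. The prefactor $\delta^{1/M}$ cannot be increased if the device may have one extra configuration.
- For $M=\lceil\ln^2T\rceil$, it certifies $\langle\dot S_{\rm env}\rangle\ge\sigma_*(MT)-o(1)$. No positive constant can be added to this rate.

**Time-dependent driving.** The cost cannot be avoided by leaving the steady state. For arbitrary positive, continuous rates $\tilde w_e(t)$, any positive initial distribution and any fixed $N\ge4\ell$, we show in Sect. S4 that

$$\Pr\bigl(\bar n=0,\ n\ge N,\ \Delta S_{\rm tot}<N\ln(N/\ell)-4\ell\bigr)\le\delta. \tag{15}$$

## 3. Examples

We now apply these results to the three processes considered in [4].

**TASEP:** In the totally asymmetric simple exclusion process on $L\ge2$ sites, particles enter with rate $\alpha$, hop to the right with rate $1$ and leave with rate $\beta$. Every transition is irreversible. With the stationary particle current $j$ we have $K=(L+1)j$, so that

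$$\sigma_*=(L+1)\,j\,\ln\frac{(L+1)\,j\,T}{\ell}.$$

For $\alpha=\beta=1/2$ the stationary distribution is uniform and $j=1/4$ [14]. The bulk and boundary fluxes are $2^{-L}$ and $2^{-L-1}$, which gives

$$\sigma_{\rm ZJH}=\frac{L+1}4\ln\frac T{2^L}-\frac{\ln2}2 .$$

The gain (13) therefore grows as $\tfrac14L^2\ln2$.

For example, $L=99$ and $T=400$ give on average $10^4$ jumps. If this many are counted without a reversal, (6) certifies more than $8.1\,k_B$ per jump at 95% confidence. The estimate $\sigma_{\rm ZJH}$ becomes positive only for $T>2^{99}$.

**BCP:** The branching-coalescing process has the reactions $01\to11$ and $11\to10$ with rate $w$, and $11\to01$, $10\to11$ and $10\to01$ with rate $1$. We place it on a ring of $L\ge3$ sites.

With uniform weights, a bond in state $01$ has the net gain $2-w$, a bond in state $10$ has the net gain $w-2$, and other bonds have none. On a ring the two types are equally frequent, so the uniform distribution on nonempty configurations is stationary.

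Only the hop $10\to01$ is irreversible. The flips $001\to011$ and $110\to100$ have rate $w$ and reverse rate $1$, while $101\leftrightarrow111$ is balanced. One additional pair of counters is therefore enough. With $z=(1-2^{-L})^{-1}$, the pattern $10$ has probability $z/4$ and each nonempty three-site pattern has probability $z/8$. Hence

$$\sigma_*=\frac{zL}4\Big[(w-1)\ln w+\ln\frac{zLT}{4\ell}\Big].$$

The estimate of [4] has $\ln[T/(2^L-1)]$ in place of the last logarithm, and the bound of [5] saturates at large $T$. The present bound improves on both.

**AKGP:** In the steady state of the asymmetric Kawasaki–Glauber process, a single domain wall $1\cdots10\cdots0$ moves to the left by $10\to00$ with rate $w_1$ and to the right by $10\to11$ with rate $w_2$. It leaves the left and right boundary with rates $\alpha$ and $\beta$, respectively.

Suppose that the detector resolves the reactions, so that it can tell $10\to00$ from $11\to10$ on the neighboring bond. Then all moves can be marked and $\sigma_*=K\ln(KT/\ell)$. For $w_1>w_2$ and $L\to\infty$, the geometric distribution of the wall gives $K=2\alpha w_1/(\alpha+w_1-w_2)$, which is the prefactor found in [4].

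If only configurations are recorded, the record is that of a birth–death chain. This chain obeys detailed balance and is itself a device with $\Delta S_{\rm tot}=0$. No valid bound can then be positive with probability above $\delta$. In this model the logarithm can be certified only by resolving the reaction channels.

## 4. Conclusions

The absence of reversals in a finite record implies a definite entropy cost, without any assumption on the rates that were not observed. Equations (6) and (9) bound this cost for every finite Markov device and every observation time. The corresponding rate $\sigma_{\rm rev}+K\ln[KT/\ln(1/\delta)]$ is optimal, and the confidence level takes the place of the free parameter in earlier estimates. The same rate can be certified for the ensemble mean by dividing the observation time among independent runs.

The results require that (1) holds at some underlying Markovian level and that the detector does not miss reversals. Imperfect detectors, and observation times chosen in response to the data, are not covered here.

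---

# Supplemental Material

## S1. Full derivation for reversible and hidden transitions

Fix a possible count vector $m$ and a number $s\in(0,1)$. We use three kinds of weights.

- Marked transitions and their reverses get $g_e=1$.
- A transition in a counter $k$ with $m_k+m_{\bar k}>0$ gets
$$g_e=\frac{m_k}{m_k^s}\Big(\frac{m_k^s}{m_{\bar k}^s}\Big)^{s}e^{-sF_e}.$$
- Every other transition gets $g_e=e^{-sF_e}$.

For the second kind, the weighted inequality of arithmetic and geometric means gives

$$\tilde J_eg_e=m_k\Big(\frac{\tilde J_e}{m_k^s}\Big)^{1-s}\Big(\frac{\tilde J_{\bar e}}{m_{\bar k}^s}\Big)^{s}\le m_k\Big[(1-s)\frac{\tilde J_e}{m_k^s}+s\,\frac{\tilde J_{\bar e}}{m_{\bar k}^s}\Big].$$

We add the same inequality for $\bar e$. The coefficient of $\tilde J_e$ becomes $[(1-s)m_k+s\,m_{\bar k}]/m_k^s=1$, and so does that of $\tilde J_{\bar e}$. For the third kind we have $\tilde J_eg_e\le(1-s)\tilde J_e+s\tilde J_{\bar e}$. The condition in (4) therefore holds for all transitions.

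On trajectories whose counts equal $m$, the product of the weights is $\exp(I_s+s\Sigma_s-s\Delta S_{\rm rest})$. Markov's inequality yields

$$\Pr\Big(\text{counts}=m,\ \Delta S_{\rm rest}<\Sigma_s+\frac{I_s-\Lambda}s\Big)\le e^{-\Lambda}.$$

For fixed $m$ the thresholds are deterministic, so these events are nested. The same estimate therefore holds for the supremum $r_\eta(m)$. Finally we sum over $m$ and use $\sum_{i\ge0}[(i+1)(i+2)]^{-1}=1$, which gives

$$\Pr\bigl(\Delta S_{\rm rest}<r_\eta(m)\bigr)\le\sum_me^{-\Lambda}=\eta. \tag{S1}$$

Together with (6) this proves (9).

## S2. Optimality of the bound

We use the standard fact that jump counts and time integrals in a finite, irreducible, stationary Markov process have variance $O(T)$.

**Proof of (i).** Validity follows from (9). Under $Q$ we have $n=KT+O(\sqrt T)$ and $m_k=J_kT+O(\sqrt T)$ in probability, where $J_k$ is the total flux in counter $k$. By (7),

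$$b_{\delta-1/T}(n)=KT\ln(KT/\ell)+O(\sqrt T\ln T).$$

All transitions in one counter have the same flux ratio, so $\sum_kJ_k\ln(J_k/J_{\bar k})=\sigma_{\rm rev}$. Taking $s=T^{-1/2}$ in (8), we find $\Sigma_s=T\sigma_{\rm rev}+O(\sqrt T)$ and $\Lambda/s=O(\sqrt T\ln T)$. Since $I_s\ge0$, statement (i) follows.

**Proof of (ii).** We construct a device that dissipates less than the claimed bound and often produces the same record as the model. The same strategy is used in [15] to limit estimates of relative entropy from independent samples.

Fix $\ell'>\ell e^{-\varepsilon/K}$ and put $x=\ell'/(KT)$. The device keeps all rates of the model, and for each irreversible $e:c\to c'$ it has the reverse rate

$$\tilde w_{\bar e}=xJ_e/P_{c'}. \tag{S2}$$

The stationary distribution of an irreducible process depends smoothly on its rates, so $\tilde P=P+O(x)$.

The escape rate from a configuration $c$ increases by $xv_c$, where $v_c=P_c^{-1}\sum J_e$ and the sum runs over the irreversible transitions entering $c$. Note that $\sum_cP_cv_c=K$. A trajectory without reversals has, relative to the model, the likelihood ratio

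$$\mathcal L=\frac{\tilde P_{c(0)}}{P_{c(0)}}\exp\Big(-x\int_0^Tv_{c(t)}\,dt\Big)\longrightarrow e^{-\ell'}\quad\text{in $Q$-probability.} \tag{S3}$$

Replacing $\tilde P$ by $P$ in the sum (3) changes only a boundary term of order $x$. With $m_e$ the number of jumps along $e$, we thus have

$$\begin{aligned}
\Delta S_{\rm tot}&=n\ln\frac1x+\sum_{e\ \rm rev}m_e\ln\frac{J_e}{J_{\bar e}}+O(x)\\
&=T\Big[\sigma_*(T)+K\ln\frac\ell{\ell'}\Big]+O(\sqrt T\ln T)
\end{aligned}$$

in $Q$-probability.

Let $E_T$ be the event in (11). Because $K\ln(\ell/\ell')<\varepsilon$, we have $B_T>\Delta S_{\rm tot}$ on $E_T$, apart from a set of vanishing $Q$-probability. Validity for this device and (S3) give

$$\delta\ge\bigl(e^{-\ell'}-o(1)\bigr)\bigl(Q(E_T)-o(1)\bigr).$$

Hence $\limsup Q(E_T)\le\delta e^{\ell'}$. Letting $\ell'$ decrease to $\ell e^{-\varepsilon/K}$ proves (11).

**Proof of (12).** Define $s$ by $(1-s)^N=\delta'$, and take the device with

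$$\tilde w_e=(1-s)w_e,\qquad\tilde w_{\bar e}=sJ_e/P_{c'}.$$

The stationary flux of the model into each configuration equals the flux out of it. The device therefore has exactly the stationary distribution and the escape rates of the model.

A trajectory with $n\le N$ forward jumps and no reversal has the likelihood ratio $(1-s)^n\ge\delta'$. It produces the entropy

$$\Delta S_{\rm tot}=n\ln\frac{1-s}s=\frac nN\,b_{\delta'}(N).$$

On the event $E$ in (12) the bound $B$ fails for this device, so that $\delta\ge\delta'Q(E)$.

## S3. Mean entropy production from repeated runs

**Proof of (14).** Let $A$ be the event that a run is successful, and let $p=\Pr(A)$. If $p<\theta$, all $M$ runs succeed with probability less than $\delta$. It remains to show that (14) is true whenever $p\ge\theta$.

The weights $g_e=e^{-F_e}$ on a set of transitions closed under reversal, with $g_e=1$ elsewhere, satisfy (4). This gives

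$$\langle e^{-\Delta S_{\rm irr}}\rangle\le1,\qquad\langle e^{-\Delta S_{\rm rest}}\rangle\le1, \tag{S4}$$

which are inequality counterparts of the partial fluctuation theorem of [8]. With $h(s)=-s\ln s-(1-s)\ln(1-s)$, concavity of the logarithm gives

$$\ln(1+e^{-F})\ge h(s)-sF\qquad(0<s<1). \tag{S5}$$

Consequently $\ln W\ge\nu h(s)-s\Delta S_{\rm irr}$ on $A$. By (5) and Jensen's inequality,

$$1\ge\theta\exp\bigl(\nu h(s)-s\langle\Delta S_{\rm irr}\,|\,A\rangle\bigr).$$

For $s=1-\theta^{1/\nu}$ this reads $\langle\Delta S_{\rm irr}\,|\,A\rangle\ge b_\theta(\nu)$.

On the complement of $A$ we use $X\ge1-e^{-X}$ and (S4), which give $\langle\Delta S_{\rm irr}\mathbf 1_{A^c}\rangle\ge-p$. Hence $\langle\Delta S_{\rm irr}\rangle\ge p\,(b_\theta(\nu)-1)$. Equation (S4) also implies $\langle\Delta S_{\rm irr}\rangle\ge0$. Using the first estimate if $b_\theta(\nu)\ge1$ and the second otherwise, we obtain

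$$\langle\Delta S_{\rm irr}\rangle\ge\theta\,b_\theta(\nu)-1.$$

For $y>0$, Eq. (S1) shows that $\Delta S_{\rm rest}\ge y$ with probability at least $\theta-\eta$. By (S4), the negative part of $\Delta S_{\rm rest}$ has mean at most one. Thus $\langle\Delta S_{\rm rest}\rangle\ge(\theta-\eta)y-1$, which also holds for $y=0$. Adding the two parts proves (14).

**Rates that are attained.** Choose

$$\nu=\lfloor KT-T^{2/3}\rfloor,\qquad y=\max(0,\ \sigma_{\rm rev}T-T^{2/3}),\qquad\eta=1/T.$$

For large $T$, the estimates in the proof of (i) show that a run of the model succeeds if all counts are within $T^{3/5}$ of their means. By Chebyshev's inequality this fails with probability $O(T^{-1/5})$. In both regimes, all $M$ runs therefore succeed with $Q$-probability tending to one.

By (7), $b_\theta(\nu)=\nu\ln(M\nu/\ell)+O(1)$, so that (14) certifies the rate $\theta\,\sigma_*(MT)-o(1)$. For fixed $M$ this is $\delta^{1/M}K\ln T+O(1)$. For $M=\lceil\ln^2T\rceil$ we have $1-\theta=O(1/\ln^2T)$, and the rate is $\sigma_*(MT)-o(1)$.

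**Rates that cannot be attained.** Take the device (S2) with $x=\ell'/(KMT)$. Since $(1+O(x))^M\to1$, the joint likelihood ratio of the $M$ runs again tends to $e^{-\ell'}$. The mean entropy production rate of this device is

$$\sigma_{\rm rev}+K\ln\frac1x+O\Big(x\ln\frac1x\Big)=\sigma_*(MT)+K\ln\frac\ell{\ell'}+o(1).$$

The proof of (ii) now applies unchanged. It gives (11) for confidence bounds on the mean rate, with $\sigma_*(MT)$ in place of $\sigma_*(T)$.

For fixed $M$, let $\theta<\theta'<\theta''\le1$, and choose $\ell'>0$ so small that $\theta'^Me^{-\ell'}>\delta$. We attach an idle configuration $o$ to some configuration $c_1$ of this device by unmarked transitions with rates

$$\tilde w_{o\to c_1}=T^{-2},\qquad\tilde w_{c_1\to o}=\frac{1-\theta'}{\theta'\tilde P_{c_1}}\,T^{-2}.$$

The new stationary weights are $\theta'\tilde P_c$ and $1-\theta'$, and the new link carries no net flux. The mean rate becomes $\theta'K\ln T+O(1)$, while the likelihood ratio tends to $\theta'^Me^{-\ell'}$.

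For large $T$, any claim of at least $\theta''K\ln T$ is false for this device. A confidence bound at level $\delta$ can thus make such a claim with asymptotic $Q$-probability at most $\delta e^{\ell'}/\theta'^M<1$. This shows that the prefactor $\theta=\delta^{1/M}$ is optimal.

## S4. Time-dependent driving

In this section all quantities refer to the device, and we omit the tildes. The fluxes $J_e=P_c(t)w_e(t)$ and the affinities $F_e$ now depend on time. The total entropy production is

$$\Delta S_{\rm tot}=\Delta S_{\rm env}+\ln\frac{P_{c(0)}(0)}{P_{c(T)}(T)}=\sum_{\rm jumps}F_e-R,\qquad R=\int_0^T\frac{\dot P_c}{P_c}\Big|_{c=c(t)}dt .$$

**Extension of (4).** For $0<s<1/2$ we show that $\langle e^{sR}\prod_{\rm jumps}g_e\rangle\le1$, provided that at all times

$$(J_eg_e+J_{\bar e}g_{\bar e})^2\le(J_e+J_{\bar e})^2-4s^2(J_e-J_{\bar e})^2. \tag{S6}$$

The factor $e^{sR}$ adds the term $s\rho_c\dot P_c/P_c$ to the equation for $\rho_c$. As before, put $u_c=\rho_c/P_c$ and $\Phi=\sum_c\rho_c^2/P_c$. Time-dependent reference measures are used in a similar way in [16].

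We have $\dot\Phi=\sum_c(2u_c\dot\rho_c-u_c^2\dot P_c)$, and the master equation gives $\sum_cu_c^2\dot P_c=\sum_eJ_e(u_{c'}^2-u_c^2)$. Therefore

$$\dot\Phi=\sum_eJ_e\bigl[2g_eu_cu_{c'}-(1+2s)u_c^2-(1-2s)u_{c'}^2\bigr].$$

The pair $e,\bar e$ contributes

$$2(J_eg_e+J_{\bar e}g_{\bar e})u_cu_{c'}-a_+u_c^2-a_-u_{c'}^2,\qquad a_\pm=J_e+J_{\bar e}\pm2s(J_e-J_{\bar e})>0.$$

The right side of (S6) equals $a_+a_-$, so this contribution is nonpositive. Thus $\Phi(T)\le1$, and the claim follows as in Sect. 2.

**Choice of weights.** Give marked transitions the weight $g_e=\sqrt{1-4s^2}\,e^{h(s)-sF_e}$ and their reverses the weight zero. By (S5), the left side of (S6) is at most $(1-4s^2)(J_e+J_{\bar e})^2$, so (S6) holds.

Give all other transitions the weight $g_e=e^{-sF_e}$. After division by $4J_eJ_{\bar e}$, condition (S6) becomes

$$\sinh^2\bigl[(1-2s)F_e/2\bigr]\le(1-4s^2)\sinh^2(F_e/2).$$

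This is true because $|\sinh(aX)|\le a|\sinh X|$ for $0\le a\le1$, and $(1-2s)^2\le1-4s^2$. We conclude that

$$\bigl\langle\mathbf 1_{\{\bar n=0\}}\,e^{\,n\phi(s)-s\Delta S_{\rm tot}}\bigr\rangle\le1,\qquad\phi(s)=h(s)+\tfrac12\ln(1-4s^2). \tag{S7}$$

**Proof of (15).** Set $s=\ell/N\le1/4$. Then $h(s)\ge s\ln(1/s)+s-s^2$ and $\tfrac12\ln(1-4s^2)\ge-3s^2$, so that

$$\phi(s)\ge s\,[\ln(1/s)+1-4s]>0.$$

On the event in (15), the exponent in (S7) exceeds

$$\ell\,[\ln(N/\ell)+1-4s]-\ell\ln(N/\ell)+4s\ell=\ell.$$

By Markov's inequality this event has probability at most $e^{-\ell}=\delta$.
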